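\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\title{Limit theory for generalized growth processes by stopping the growth, with applications to convex hulls and maximal points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the expectation asymptotics, variance asymptotics and central limit theorem of Schreiber and Yukich for the extremal points of a growth process with overlap. The growth is stopped at a deterministic time. This makes the dependence exactly finite range, and one empty-cylinder estimate controls the error. The results for convex hulls in the ball and for maximal points are special cases. We also show by counterexample that the original general statement needs two corrections.
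\end{abstract}

\section{Introduction, main results}

How many points of a large random sample in a convex body are vertices of its convex hull? The study of the mean goes back to R\'enyi and Sulanke \cite{RS}, and central limit theorems for smooth bodies in all dimensions are due to Reitzner \cite{Re} and Vu \cite{Vu}. The parallel question for maximal points goes back to Barndorff-Nielsen and Sobel \cite{BS}.

Schreiber and Yukich \cite{SY} placed both questions in one model. Particles are born at random places and times and grow through one another, and one counts those which at some time are not covered by the rest. They obtained expectation and variance asymptotics and Gaussian limits for the point measure of these particles. Their proof estimates a random localization radius and, separately, the birth time of an extremal particle. It then passes to the scaling limit by weak convergence, which calls for an analysis of discontinuity sets. Calka, Schreiber and Yukich \cite{CSY} carried the localization method to other functionals of convex hulls. More recently, Malliavin--Stein bounds have given rates of normal approximation without logarithmic factors, for convex hulls and maximal points \cite{LSY} and for Laguerre and birth--growth models \cite{BG,TY}.

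In this paper we prove the theorems of \cite{SY} from the Mecke formula, dominated convergence and the method of moments. Only the rate of convergence uses a further result, a standard bound for dependency graphs. There are three simplifications.

First, we ask whether a particle has emerged \emph{by a given time}. The answer depends only on a bounded deterministic cylinder and is monotone in the time. A single cutoff thus localizes in space and in time together. No localization radius is needed, and no tail estimate for the limit model.

Second, a particle emerges exactly when its birth time is below a threshold, and this threshold is Lipschitz in the growth function. The scaling limit then follows from Fubini's theorem.

Third, after taking logarithms, the convex hull of a sample in the ball is exactly a growth process on the sphere. Nothing has to be reproved for it.

Several ingredients have precedents. The model and the scaling are those of \cite{SY}. Covering the boundary by occupied cells and then using a dependency graph is Reitzner's scheme \cite{Re}, and the cumulant argument is Janson's \cite{Ja}. Closest to our first step are the time-truncated Laguerre cells and coverage times of Bhattacharjee and Gusakova \cite{BG} (see also \cite{BGH}), who use them to build random stabilization regions, and the short-range scores of Trauthwein and Yukich \cite{TY}, who localize in space and in time separately. The threshold is the $c$-transform of optimal transport, where the logarithm of the scalar product also appears as a cost \cite{Ol}.

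\subsection{Terminology, $\psi$-growth processes}

Let $d\ge2$ and $m:=d-1$. Let $A$ be either a compact convex subset of $\R^m$ with nonempty interior or the unit sphere of $\R^d$. We write $|x-y|$ for the Euclidean or geodesic distance on $A$ and $dx$ for volume. Points of $A_+:=A\times\R_+$ are written $\bar x=(x,h_x)$, and $h_x$ is called the height or birth time. We assume the following.
\begin{itemize}
\item[($\Psi$)] $\psi:\R_+\to[0,\infty]$ is nondecreasing and $\psi(l)\sim l^\alpha$ as $l\downarrow0$, for some $\alpha>0$.
\item[(R1)] $\rho:A_+\to\R_+$ is continuous.
\item[(R2)] For some $\delta\ge0$ and some continuous $\rho_0>0$, uniformly in $x$, we have $\rho(x,h)\sim\rho_0(x)h^\delta$ as $h\downarrow0$ and $\rho(x,h)=O(h^\delta)$ as $h\to\infty$.
\item[(R3)] With $\Lambda(h):=\int_{A\times[0,h]}\rho$ and $D:=\psi(\operatorname{diam}A)$, there is a constant $C$ such that $\Lambda(h+D)\le Ce^{C\Lambda(h)}$ for all $h\geq0$.
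\end{itemize}
Condition (R3) holds if $\rho$ is integrable. For finite $\psi$ it also holds whenever $\delta=0$, and whenever $\Lambda(h)$ grows at least like a multiple of $\log h$.

The particle $\bar x$ reaches the site $u$ at time
\[
a_{\bar x}(u):=h_x+\psi(|u-x|).
\]
A configuration $\X$ first covers $u$ at time $F(u,\X):=\min_{\bar y\in\X}a_{\bar y}(u)$, where $\min\varnothing=\infty$. We call $u$ a \emph{witness} for $\bar x$ if $a_{\bar x}(u)<F(u,\X\setminus\bar x)$, and we put
\[
\xi(\bar x,\X):=\one\{\bar x\text{ has a witness in }A\}.
\]
Points with $\xi=1$ are called \emph{extremal}. Equivalently, the epigraph of $a_{\bar x}$ in $A_+$ is not covered by the epigraphs of the other points. Events asserting the existence of a site are projections of Borel sets, so they are measurable once the probability space is completed.

Let $\PP=\PP_{\lambda\rho}$ be a Poisson process on $A_+$ with intensity density $\lambda\rho$, and put
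\[
\mu_\lambda:=\sum_{\bar x\in\PP}\xi(\bar x,\PP)\delta_{\bar x},\qquad
\bar\mu_\lambda:=\mu_\lambda-\E\mu_\lambda,\qquad
\beta:=\frac1{m+\alpha(1+\delta)},\qquad \tau:=m\beta .
\]
We write $\langle f,\mu\rangle:=\int f\,d\mu$, and $\mathcal C_b$ denotes the bounded continuous functions.

\subsection{Limit theory for $\psi$-growth functionals}

Let $\xi^{(\infty)}$ be the functional $\xi$ for $A=\R^m$ and $\psi(l)=l^\alpha$. For $b>0$, let $\PP^b$ be a Poisson process on $\R^m\times\R_+$ with intensity $bh^\delta\,dy\,dh$. With $\bar x=(0,h)$ and $\bar y=(y,h')$, its correlation functions are
\begin{align*}
p_b(h)&:=\E\xi^{(\infty)}(\bar x,\PP^b),\\
c_b(h,y,h')&:=\E\bigl[\xi^{(\infty)}(\bar x,\PP^b\cup\bar y)\,\xi^{(\infty)}(\bar y,\PP^b\cup\bar x)\bigr]-p_b(h)p_b(h').
\end{align*}
Define
\[
M:=\int_0^\infty p_1(h)h^\delta\,dh,\qquad
V:=M+\int_0^\infty\!\!\int_{\R^m}\!\int_0^\infty c_1(h,y,h')(hh')^\delta\,dh'\,dy\,dh .
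\]
The proofs show that these integrals converge absolutely. The functionals $I$ and $J$ of \cite{SY} are
\[
I(f):=M\int_Af(x,0)\rho_0^\tau(x)\,dx,\qquad J(f):=(V-M)\int_Af(x,0)\rho_0^\tau(x)\,dx .
\]

\begin{thm}\label{LLN}
For every $f\in\mathcal C_b(A_+)$, $\ \lim_{\lambda\to\infty}\lambda^{-\tau}\E\langle f,\mu_\lambda\rangle=I(f)$.
\end{thm}

\begin{thm}\label{VAR}
For every $f\in\mathcal C_b(A_+)$, $\ \lim_{\lambda\to\infty}\lambda^{-\tau}\Var\langle f,\mu_\lambda\rangle=I(f^2)+J(f^2)$.
\end{thm}

\begin{thm}\label{CLT}
For $f_1,\dots,f_k\in\mathcal C_b(A_+)$, the vector $\lambda^{-\tau/2}(\langle f_i,\bar\mu_\lambda\rangle)_{i\le k}$ converges in law to a centered Gaussian vector with covariances $I(f_if_j)+J(f_if_j)$. Moreover, if $f\in\mathcal C_b(A_+)$ and $f(\cdot,0)\not\equiv0$, then
\begin{equation}\label{rate}
\sup_t\left|P\left[\frac{\langle f,\bar\mu_\lambda\rangle}{\sqrt{\Var\langle f,\mu_\lambda\rangle}}\le t\right]-P[N(0,1)\le t]\right|=O\bigl(\lambda^{-\tau/2}(\log\lambda)^{3-\tau}\bigr).
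\end{equation}
\end{thm}

Some condition on $f$ is needed in (\ref{rate}): if $f$ vanishes at all small heights, then $\langle f,\mu_\lambda\rangle=0$ with probability tending to one. The next result shows that the limits are nondegenerate. It is used only for (\ref{rate}).

\begin{prop}\label{POS}
We have $V\ge\tau^2M>0$.
\end{prop}

For $A\subset\R^m$, the statements above differ from Theorems 1.1--1.3 of \cite{SY} in two respects. Both changes correct statements that are false as printed.

\medskip\noindent\textbf{Remarks.}
(i) \emph{Witnesses outside $A$.} Our $\xi$ is the restricted functional $\xi_{A_+}$ in the notation of \cite{SY}. The theorems there are stated for the functional $\xi^*$ that accepts witnesses anywhere in $\R^m$, and the proof sets boundary effects aside. These effects can dominate. Let $A$ be the unit disc, $\psi(l)=l^2$ and $\rho(x,h)=h^2e^{-h}$, so that $\tau=1/4$. Then $a_{\bar x}(u)-a_{\bar y}(u)$ is a constant minus $2\langle u,x-y\rangle$. So if $x$ is a vertex of the convex hull of the spatial coordinates, then $\bar x$ has a distant witness, whatever its height. The expected number of such vertices has order $\lambda^{1/3}$ \cite{RS}. Hence Theorem \ref{LLN} fails for $\xi^*$ and $f\equiv1$.

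(ii) \emph{Condition} (R3). This condition is not stated in \cite{SY}, whose proof instead uses a lower bound on $\rho$ at all heights. It cannot simply be dropped. Let $A=[0,1]$, $\psi(l)=l$, $T(s):=\max(0,\min(s,1-s))$ and
\[
\rho(x,h):=T(h)+\sum_{k\ge1}n_kT(h-n_k),
\]
with integers $1\le n_1<n_2<\cdots$. Then (R1) and (R2) hold with $\delta=1$. For $s\le1/2$, a point of height $n_k+s$ is uncovered at birth with probability at least $\exp(-\lambda\Lambda(n_k)-\lambda n_ks^3/3)$. Integrating over $s$, the $k$th summand contributes at least a constant times $(\lambda n_k)^{1/3}e^{-\lambda\Lambda(n_k)}$ to $\E\mu_\lambda(A_+)$, for $\lambda\geq1$. Since $\Lambda(n_k)$ depends only on $n_1,\dots,n_{k-1}$, we may choose $n_k\ge e^{k\Lambda(n_k)}$. Then $\E\mu_\lambda(A_+)=\infty$ for all $\lambda\ge1$.

\medskip
The unrestricted functional does obey the theorems when the effect in Remark (i) is absent.

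\begin{prop}\label{STAR}
Let $A\subset\R^m$ and let $\psi$ be finite.
\begin{itemize}
\item[\rm(a)] If $\psi$ is subadditive, then $\xi^*(\bar x,\X)=\xi(\bar x,\X)=\one\{h_x<F(x,\X\setminus\bar x)\}$.
\item[\rm(b)] For general $\psi$, and without assuming {\rm(R3)}, the three limits in Theorems \ref{LLN}--\ref{CLT} hold for $\xi^*$ and test functions that vanish within some fixed distance of $\partial A\times\R_+$, provided either that $\rho$ is integrable over their supports or that $\rho(x,h)/h^\delta$ is bounded away from zero.
\end{itemize}
\end{prop}

For linear $\psi$, part (a) says that the extremal points are the seeds not covered at birth. These are the accepted seeds of the growth process without overlap, so that model is included.

\subsection{Notation and scaling relations}

Throughout, $\lambda$ is large and $C$ denotes positive constants that do not depend on $\lambda$ or on the points and radii considered. Put $\eps:=\lambda^{-\beta}$, so that
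\[
\lambda\eps^{m+\alpha(1+\delta)}=1,\qquad \eps^{-m}=\lambda^\tau .
\]
Let $B(x,s)$ be the closed ball of $A$ with center $x\in A$. Its volume lies between $s^m/C$ and $Cs^m$ for $s\le\operatorname{diam}A$. (For convex $A$, it contains a copy of $A$ shrunk toward $x$.) Hence, for $s'\le s$, an $s'$-separated subset of $B(x,s)$ has at most $C(s/s')^m$ points, and that many balls of radius $s'$ cover $B(x,s)$. We have $\rho\le Ch^\delta$ everywhere, and we fix $s_0>0$ so small that, for $s\le s_0$,
\begin{equation}\label{small}
\psi(2s)\ge s^\alpha,\qquad \psi(s)\le2s^\alpha,\qquad \rho(x,h)\ge h^\delta/C\quad\text{for }h\le s^\alpha .
\end{equation}

Fix an interior point $x$ of $A$ (any point, if $A$ is the sphere). For $y\in\R^m$, put $e(y):=x+\eps y$ in the flat case. On the sphere, put $e(y):=\exp_x(\eps y)$ for $\eps|y|<\pi$, as in \cite{CSY}. Let $\Phi(y,h):=(e(y),\eps^\alpha h)$. By ($\Psi$), uniformly for $u,y$ in bounded sets,
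\begin{equation}\label{S1}
\psi_\lambda(u,y):=\eps^{-\alpha}\psi(|e(u)-e(y)|)\to|u-y|^\alpha .
\end{equation}
The process $\Phi^{-1}\PP$ has intensity density $\rho_\lambda(y,h)$ equal to $\eps^{-\alpha\delta}\rho(\Phi(y,h))$ times a Jacobian factor, which is at most $1$ and tends to $1$. We set $\rho_\lambda=0$ at points that do not correspond to points of $A_+$. By (R2), for $h>0$,
\begin{equation}\label{S2}
\rho_\lambda(y,h)\le Ch^\delta,\qquad \rho_\lambda(y,h)\to\rho_0(x)h^\delta .
\end{equation}
Finally, the map $(y,h)\mapsto(b^\beta y,b^{\alpha\beta}h)$ preserves $\xi^{(\infty)}$ and carries $\PP^b$ to $\PP^1$. It carries the measure $bh^\delta dh$ to $b^\tau h^\delta dh$. Therefore
\begin{equation}\label{S3}
\int p_b(h)\,bh^\delta\,dh=b^\tau M,\qquad \iiint c_b(h,y,h')\,b^2(hh')^\delta\,dh'\,dy\,dh=b^\tau(V-M).
\end{equation}

We use the Mecke formula \cite[Chapter 4]{LP}: if $\PP$ is Poisson with diffuse intensity measure $\nu$ and $g\ge0$, then
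\[
\E\sum_{\bar x_1,\dots,\bar x_k\in\PP\text{ distinct}}g(\bar x_1,\dots,\bar x_k,\PP\setminus\{\bar x_1,\dots,\bar x_k\})=\int\E g(\bar x_1,\dots,\bar x_k,\PP)\,d\nu^k .
\]

\section{Applications}

\subsection{Vertices of the convex hull}

Let $\rho$ be a continuous density on the unit ball $B_d$ such that $\rho(z)\sim\rho_0(z/|z|)(1-|z|)^\delta$ uniformly as $|z|\uparrow1$. Here $\delta\ge0$, and $\rho_0$ is continuous and positive. Let $\mu_\lambda$ be the counting measure on the vertices of the convex hull of $\PP_{\lambda\rho}$.

\begin{thm}\label{HULL}
Let $\tau=(d-1)/(d+1+2\delta)$. There are positive constants $M'$ and $V'$, depending only on $d$ and $\delta$, such that for every $f\in\mathcal C_b(B_d)$,
\[
\lambda^{-\tau}\E\langle f,\mu_\lambda\rangle\to M'\int_{\partial B_d}f\rho_0^\tau,\qquad
\lambda^{-\tau}\Var\langle f,\mu_\lambda\rangle\to V'\int_{\partial B_d}f^2\rho_0^\tau .
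\]
The finite-dimensional distributions of $\lambda^{-\tau/2}\bar\mu_\lambda$ converge to those of a centered Gaussian field with covariance $V'\int_{\partial B_d}fg\rho_0^\tau$. The bound {\rm(\ref{rate})} holds if $f$ is not identically zero on $\partial B_d$.
\end{thm}

\subsection{Maximal points}

Let $A\subset\R^m$ and $\alpha\in(0,1]$. A sample point $\bar x$ is \emph{maximal} if no other sample point $\bar y$ satisfies $h_x\ge h_y+|x-y|^\alpha$.

\begin{thm}\label{MAX}
Under {\rm(R1)--(R3)} with $\psi(l)=l^\alpha$, Theorems \ref{LLN}--\ref{CLT} hold for the counting measure on the maximal points of $\PP_{\lambda\rho}$.
\end{thm}

\begin{thm}\label{BIN}
If $\int\rho=1$, then the expectation, variance and Gaussian limits in Theorems \ref{LLN}--\ref{CLT}, \ref{HULL} and \ref{MAX} remain valid when $\PP_{\lambda\rho}$ is replaced by $n$ i.i.d.\ points with density $\rho$, and $\lambda$ by $n$.
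\end{thm}

\noindent\textbf{Remark.} The rates in Theorems 2.1 and 2.2 of \cite{SY}, given there for $\delta=0$ with logarithmic power $3+2(d-1)$, follow from (\ref{rate}). For uniform samples in the ball, (\ref{rate}) is Reitzner's rate \cite{Re}. In \cite{SY}, de-Poissonization is limited to $\alpha\le1$. For convex hulls of uniform samples it is due to Calka and Yukich \cite{CY}.

\section{Proof of main results}

\subsection{Stopping the growth}

For integers $r\ge1$ with $\eps r\le s_0$, put $t_r:=(\eps r)^\alpha$ and define the \emph{stopped score}
\[
\xi_r(\bar x,\X):=\one\{\bar x\text{ has a witness }u\in A\text{ with }a_{\bar x}(u)<t_r\}.
\]
By (\ref{small}), the inequality $a_{\bar y}(u)<t_r$ forces $h_y<t_r$ and $|u-y|<2\eps r$. Apply this to $\bar x$ and to any competitor that reaches $u$ no later than $\bar x$. We obtain the following property.
\begin{itemize}
\item[(L)] The score $\xi_r(\bar x,\X)$ vanishes if $h_x\ge t_r$, and it depends on $\X$ only through the points in the cylinder $B(x,4\eps r)\times[0,t_r)$.
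\end{itemize}
The next lemma is the only geometric estimate needed for the three theorems. Let $E(x,r)$ be the event that $F(u,\PP)\ge t_r$ for some $u\in B(x,4\eps r)$.

\begin{lemm}\label{cover}
For $x\in A$ and $r$ as above, $P[E(x,r)]\le C\exp(-r^{1/\beta}/C)$.
\end{lemm}

\begin{proof}
Put $s:=\eps r$ and fix $\theta\in(0,1/2)$ with $(2\theta)^\alpha\le1/4$, so that $\psi(2\theta s)\le t_r/2$. Cover $B(x,4s)$ by at most $C$ balls of radius $\theta s$. If $B$ is one of them and $\PP$ has a point in $B\times[0,t_r/2)$, then $F(\cdot,\PP)<t_r$ on $B$. So on $E(x,r)$ one of these cylinders is empty. Each has intensity mass at least $\lambda s^{m+\alpha(1+\delta)}/C=r^{1/\beta}/C$.
\end{proof}

Put $R:=\lceil(K\log\lambda)^\beta\rceil$, and let $G$ be the event that $F(u,\PP)<t_R$ for all $u\in A$. Since at most $C\lambda$ balls of radius $\eps R$ cover $A$, Lemma \ref{cover} lets us fix $K$ so that
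\[
P[G^c]\le\lambda^{-8}.
\]
For $f\in\mathcal C_b(A_+)$, define
\[
S:=\sum_{\bar x\in\PP}f(\bar x)\xi_R(\bar x,\PP).
\]

\begin{lemm}\label{stop}
{\rm(i)} Let $\bar x\in A_+$ and $1\le r\le R$. Outside an event of probability at most $Ce^{-r/C}$, we have $\xi_R(\bar x,\X)=\xi_r(\bar x,\X)$ for all $\X\supseteq\PP$.

{\rm(ii)} We have $\langle f,\mu_\lambda\rangle=S$ on $G$, and $\|\langle f,\mu_\lambda\rangle-S\|_2=O(1/\lambda)$.
\end{lemm}

\begin{proof}
(i) Almost surely $\bar x\notin\PP$. If the two scores differ, then $\bar x$ has a witness $u$ with $t_k\le a_{\bar x}(u)<t_{k+1}$ for some $r\le k<R$. Then $|u-x|<2\eps(k+1)\le4\eps k$ and $F(u,\PP)>a_{\bar x}(u)\ge t_k$, so $E(x,k)$ occurs. Sum Lemma \ref{cover} over $k\ge r$, noting that $1/\beta>1$.

(ii) On $G$, any witness $u$ for $\bar x\in\PP$ satisfies $a_{\bar x}(u)=F(u,\PP)<t_R$, which gives the equality. Hence the difference is at most $CN\one_{G^c}$, where $N:=\mu_\lambda(A_+)$. By H\"older's inequality it suffices to show that $\|N\|_4\le C\lambda$.

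If $\PP$ is nonempty, let $h_0$ be its least height. Every site is covered by time $h_0+D$, so no later point is extremal. Given $h_0$, the number of other points of height at most $h_0+D$ is Poisson. By (R3), its mean is at most $C\lambda e^{C\Lambda(h_0)}$. Since $P[\PP\ne\varnothing,\ \lambda\Lambda(h_0)>s]\le e^{-s}$, the bound follows for large $\lambda$.
\end{proof}

By part (ii), it is enough to prove the limits for $S$. The last lemma identifies the limit of the stopped scores.

\begin{lemm}\label{limit}
Fix an interior point $x$ of $A$ and $y_1,\dots,y_k\in\R^m$. Write $b:=\rho_0(x)$, $\bar y_i:=(y_i,h_i)$ and $\mathcal Y:=\{\bar y_1,\dots,\bar y_k\}$. For almost every $(h_1,\dots,h_k)$,
\[
\lim_{\lambda\to\infty}\E\prod_{i=1}^k\xi_R(\Phi\bar y_i,\PP\cup\Phi\mathcal Y)=\E\prod_{i=1}^k\xi^{(\infty)}(\bar y_i,\PP^b\cup\mathcal Y).
\]
\end{lemm}

\begin{proof}
Let $\xi_r^{(\infty)}$ be the score of the limit model stopped at time $r^\alpha$. By definition, $\xi^{(\infty)}_r\uparrow\xi^{(\infty)}$ as $r\to\infty$. By Lemma \ref{stop}(i), replacing $\xi_R$ by $\xi_r$ on the left changes the expectation by at most $Cke^{-r/C}$. So it suffices to prove the limit for $\xi_r$ and $\xi_r^{(\infty)}$, with $r$ fixed.

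Let $U\subset\R^m$ be the ball about $0$ of radius $\max_i|y_i|+4r$, and let $W:=U\times[0,r^\alpha)$. By (L), only the points of $\Phi^{-1}\PP$ in $W$ matter. By (\ref{S2}), $\rho_\lambda\to bh^\delta$ in $L^1(W)$. We may therefore couple $\Phi^{-1}\PP$ and $\PP^b$ so that they agree on $W$ with probability tending to one. On that event, the $i$th stopped score equals $\one\{h_i<H_{i,\lambda}\}$, where
\[
H_{i,\lambda}:=\sup_{u\in U}\Bigl\{r^\alpha\wedge\min_{(z,h)\in\X_i}\bigl[h+\psi_\lambda(u,z)\bigr]-\psi_\lambda(u,y_i)\Bigr\},
\qquad \X_i:=(\PP^b\cap W)\cup\{\bar y_j:j\ne i\}.
\]
In the same way, the $i$th stopped score of the limit model is $\one\{h_i<H_i\}$, where $H_i$ is defined with $|u-z|^\alpha$ in place of $\psi_\lambda(u,z)$. By (\ref{S1}),
\[
|H_{i,\lambda}-H_i|\le2\sup_{u,z\in U}\bigl|\psi_\lambda(u,z)-|u-z|^\alpha\bigr|\to0 .
\]
So the indicators converge unless $h_i=H_i$. But $H_i$ does not depend on $h_i$. By Fubini's theorem, $P[h_i=H_i]=0$ for almost every $(h_1,\dots,h_k)$.
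\end{proof}

\subsection{Proof of Theorem \ref{LLN}}

By the Mecke formula and the substitution $\bar x=(x,\eps^\alpha h)$,
\begin{equation}\label{mean}
\lambda^{-\tau}\E S=\int_A\int_0^\infty f(\bar x)\,\E\xi_R(\bar x,\PP)\,\rho_\lambda(0,h)\,dh\,dx .
\end{equation}
By (L), $\xi_r(\bar x,\PP)=0$ for $r\le h^{1/\alpha}$. Thus $\E\xi_R(\bar x,\PP)=0$ if $h^{1/\alpha}\ge R$. Otherwise Lemma \ref{stop}(i) with $r=\lfloor h^{1/\alpha}\rfloor$ gives
\[
\E\xi_R(\bar x,\PP)\le C\exp(-h^{1/\alpha}/C),
\]
a bound which is trivial for $h<1$. By Lemma \ref{limit}, (\ref{S2}) and dominated convergence, (\ref{mean}) tends to
\[
\int_Af(x,0)\int_0^\infty p_{\rho_0(x)}(h)\,\rho_0(x)h^\delta\,dh\,dx .
\]
This equals $I(f)$ by (\ref{S3}).\qed

\subsection{Proof of Theorem \ref{VAR}}

Put
\[
c^{[r]}(\bar x,\bar y):=\E\bigl[\xi_r(\bar x,\PP\cup\bar y)\xi_r(\bar y,\PP\cup\bar x)\bigr]-\E\xi_r(\bar x,\PP)\,\E\xi_r(\bar y,\PP).
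\]
By the Mecke formula, $\lambda^{-\tau}\Var S$ is the sum of two terms. The first is (\ref{mean}) with $f^2$ in place of $f$, and it tends to $I(f^2)$. With $\bar x=(x,\eps^\alpha h)$ and $\bar y=\Phi(y,h')$, the second is
\begin{equation}\label{pair}
\int_A\iiint f(\bar x)f(\bar y)\,c^{[R]}(\bar x,\bar y)\,\rho_\lambda(0,h)\rho_\lambda(y,h')\,dh'\,dy\,dh\,dx .
\end{equation}
Let $\ell:=\max(h^{1/\alpha},h'^{1/\alpha},|y|/8)$. If $r<\ell$, then by (L) either one of the stopped scores vanishes or their cylinders are disjoint. In both cases $c^{[r]}(\bar x,\bar y)=0$. In particular, $c^{[R]}(\bar x,\bar y)=0$ if $\ell>R$. If $1<\ell\le R$, take $r=\lceil\ell\rceil-1$ and apply Lemma \ref{stop}(i) to each score. This gives
\[
|c^{[R]}(\bar x,\bar y)|=|c^{[R]}(\bar x,\bar y)-c^{[r]}(\bar x,\bar y)|\le Ce^{-\ell/C},
\]
and the bound $Ce^{-\ell/C}$ is trivial for $\ell\le1$. Thus the integrand of (\ref{pair}) is dominated by the integrable function $C(hh')^\delta e^{-\ell/C}$. By Lemma \ref{limit} and (\ref{S2}), it converges almost everywhere to
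\[
f^2(x,0)\,c_{\rho_0(x)}(h,y,h')\,\rho_0^2(x)(hh')^\delta .
\]
By (\ref{S3}), the limit of (\ref{pair}) is $J(f^2)$.\qed

\subsection{Proof of Theorem \ref{CLT}}

Let $z_1,\dots,z_v$ be a maximal $\eps R$-separated subset of $A$, so that $v\le C\lambda^\tau R^{-m}$. Partition $A$ into Borel sets $A_i\subseteq B(z_i,\eps R)$. Write $S=\sum_iY_i$, where $Y_i$ is the contribution of the points over $A_i$. By (L), $Y_i$ is determined by the points of $\PP$ in $B(z_i,5\eps R)\times[0,t_R)$, and $|Y_i|$ is at most $C$ times their number. That number is Poisson with mean at most $CR^{1/\beta}\le C\log\lambda$. Hence
\begin{equation}\label{mom}
\|Y_i\|_k\le C_k\log\lambda\qquad(k\ge1).
\end{equation}
Join $i$ and $j$ when $|z_i-z_j|\le10\eps R$. The resulting graph has degrees at most $C$. It is a dependency graph: two disjoint families of the $Y_i$ with no edge between them are independent.

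The $k$th cumulant of $S$ is the sum of the joint cumulants of $(Y_{i_1},\dots,Y_{i_k})$. Such a joint cumulant vanishes unless $\{i_1,\dots,i_k\}$ is connected in the graph. This leaves at most $C_kv$ terms, each bounded by $C_k(\log\lambda)^k$ in view of (\ref{mom}) and H\"older's inequality. For $k\ge3$, the $k$th cumulant of
\[
Z:=\lambda^{-\tau/2}(S-\E S)
\]
is therefore $O(\lambda^{\tau(1-k/2)}(\log\lambda)^k)$, which tends to zero. By Theorem \ref{VAR} and the method of moments, $Z$ converges in law, with all its moments, to $N(0,I(f^2)+J(f^2))$. Lemma \ref{stop}(ii) and the Cram\'er--Wold device give the first assertion.

For the rate we use the following case of \cite[Theorem 2.7]{CS}. Suppose that $X_1,\dots,X_v$ are centered, have a dependency graph with degrees at most $\Delta$, and satisfy $\Var\sum X_i=1$. Then the Kolmogorov distance from $\sum X_i$ to $N(0,1)$ is at most $C_\Delta v\max_i\E|X_i|^3$.

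If $f(\cdot,0)\not\equiv0$, then $\Var S\ge\lambda^\tau/C$ by Theorem \ref{VAR} and Proposition \ref{POS}. Taking $X_i=(Y_i-\E Y_i)/\sqrt{\Var S}$ gives the bound
\[
C\lambda^\tau R^{-m}(\log\lambda)^3\lambda^{-3\tau/2}\le C\lambda^{-\tau/2}(\log\lambda)^{3-\tau}.
\]
By Lemma \ref{stop}(ii), $\langle f,\mu_\lambda\rangle$ and $S$ agree except with probability $\lambda^{-8}$, and their means and standard deviations differ by $O(1/\lambda)$. Passing from one to the other thus costs $O(1/\lambda)$ in Kolmogorov distance. This proves (\ref{rate}).\qed

\subsection{Proofs of Propositions \ref{POS} and \ref{STAR}}

\begin{proof}[Proof of Proposition \ref{POS}]
With positive probability, the site $0$ is a witness for $(0,h)$ in $\PP^1$. Hence $M>0$.

For the inequality we apply the Cram\'er--Rao argument to the law of the extremal points, described as in \cite{BR,LM}. Take $A=[0,1]^m$, $\psi(l)=l^\alpha$ and the finite measure $\nu:=h^\delta e^{-h}\,dx\,dh$. Let $N:=\mu_\lambda(A_+)$ and $g(\lambda):=\E N$. By Theorems \ref{LLN} and \ref{VAR}, $g(\lambda)\sim M\lambda^\tau$ and $\lambda^{-\tau}\Var N\to V$. Put
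\[
\Gamma(\X):=\{\bar y: a_{\bar y}(u)\le F(u,\X)\text{ for some }u\in A\},\qquad \mathcal E:=\PP\cap\Gamma(\PP).
\]
A point $\bar x\in\PP$ lies in $\mathcal E$ when $h_x\le\max_u[F(u,\PP\setminus\bar x)-\psi(|u-x|)]$, and it is extremal when this inequality is strict. By the Mecke formula, equality almost surely never occurs, so $|\mathcal E|=N$.

Deleting points outside $\Gamma(\PP)$ does not change $F(\cdot,\PP)$, and adding points outside $\Gamma(\X)$ does not change $F(\cdot,\X)$. Hence a set $\X\subseteq\PP$ equals $\mathcal E$ if and only if $\X\subseteq\Gamma(\X)$ and $\PP\setminus\X$ avoids $\Gamma(\X)$. By the Mecke formula, $\mathcal E$ has density
\[
\lambda^{|\X|}e^{-\lambda\nu(\Gamma(\X))}
\]
with respect to $\sum_{k\geq 0}\one\{\X\subseteq\Gamma(\X)\}\,\nu^k/k!$. This measure does not involve $\lambda$, and we may differentiate under the integral because $\nu$ is finite.

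Let $Q:=N/\lambda-\nu(\Gamma(\mathcal E))$ be the logarithmic derivative of the density. Differentiating the total mass twice gives $\E Q=0$ and $\E Q^2=g(\lambda)/\lambda^2$. Also $g'(\lambda)=\operatorname{Cov}(N,Q)$. By Cauchy--Schwarz,
\[
g'(\lambda)\le\lambda^{-1}\sqrt{g(\lambda)\Var N}=\bigl(\sqrt{MV}+o(1)\bigr)\lambda^{\tau-1}.
\]
Integrating gives $M\le\sqrt{MV}/\tau$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{STAR}]
(a) If $a_{\bar y}(x)\le h_x$, then subadditivity gives $a_{\bar y}\le a_{\bar x}$ everywhere. So if $\bar x$ has any witness, then $x$ is a witness.

(b) Condition (R3) was used only in Lemma \ref{stop}(ii). It holds automatically if $\rho/h^\delta$ is bounded below. In the other case, replace $N$ in that lemma by the number of points in the support of $f$, which is Poisson with mean at most $C\lambda$. It therefore suffices to show that replacing $\xi$ by $\xi^*$ changes $\langle f,\mu_\lambda\rangle$ by $O(1)$ in $L^2$.

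Choose $\eta>0$ so that $f(\bar x)=0$ unless $x$ is at distance more than $2\eta$ from $\partial A$. Suppose that $f(\bar x)\ne0$ and that $\bar x\in\PP$ has a witness $u\notin A$. The ball of radius $\eta$ centered at $x+\eta(u-x)/|u-x|$ lies in $A$, and its points are no farther from $u$ than $x$ is. So no other point of $\PP$ over this ball has height at most $h_x$.

Fix finitely many balls of radius $\eta/2$ in $A$ such that every Euclidean ball of radius $\eta$ contained in $A$ contains one of them. Let $h^*$ be the first time by which each has received a point. We have shown that $h_x\le h^*$.

Put $L:=\lambda(h^*)^{1+\delta}$. Then $P[L\ge i]\le Ce^{-i/C}$ for $i\le\lambda/C$, and for all $i$ if $\rho/h^\delta$ is bounded below. On $\{L<i+1\}$, the change in $\langle f,\mu_\lambda\rangle$ is at most $C$ times the number of points with $\lambda h^{1+\delta}\le i+1$, which is Poisson with mean at most $C(i+1)$. By H\"older's inequality, the change has $L^2$ norm at most
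\[
\sum_{i\ge0}C(i+1)e^{-i/C}+C\lambda e^{-\lambda/C}=O(1).
\]
The last term accounts for $\{L\ge\lambda/C\}$ when $\rho$ is integrable over the support of $f$.
\end{proof}

\section{Proofs of applications}

\begin{proof}[Proof of Theorem \ref{HULL}]
Let $A=\partial B_d$ and identify $z\in B_d\setminus\{0\}$ with $\bar x=(z/|z|,-2\log|z|)\in A_+$. Put $\psi(l):=-2\log\cos l$ for $l<\pi/2$, and $\psi(l):=\infty$ otherwise. Then ($\Psi$) holds with $\alpha=2$, and
\[
a_{\bar x}(u)=-2\log\max(\langle z,u\rangle,0).
\]
So $u$ is a witness for $\bar x$ exactly when $\langle z,u\rangle$ is positive and exceeds $\langle z',u\rangle$ for all other sample points $z'$. The extremal points are therefore the nonzero vertices of $\operatorname{conv}(\PP\cup\{0\})$.

In the new coordinates the density is $\frac12e^{-dh/2}\rho(e^{-h/2}x)$. It is continuous, bounded and integrable, and it is asymptotic to $2^{-1-\delta}\rho_0(x)h^\delta$ as $h\downarrow0$. Thus (R1)--(R3) hold. The test function becomes $f(e^{-h/2}x)$, which lies in $\mathcal C_b(A_+)$.

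On $G$, every direction $u$ has a sample point with $\langle z,u\rangle>0$. Then $0$ is interior to $\operatorname{conv}\PP$, and the extremal points are precisely the vertices of $\operatorname{conv}\PP$. Off $G$, there are at most $|\PP|$ vertices. So Lemma \ref{stop}(ii) holds for the vertex measure. The proofs of Theorems \ref{LLN}--\ref{CLT} use $\mu_\lambda$ only through that statement. The theorem follows, with $M'=2^{-(1+\delta)\tau}M$ and $V'=2^{-(1+\delta)\tau}V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAX}]
The function $l^\alpha$ is subadditive. By Proposition \ref{STAR}(a), the maximal points are the extremal points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BIN}]
Put $\lambda=n$. Both $S$ and $G$ depend only on the points in the slab $A\times[0,t_R)$, whose $\rho$-mass $q$ tends to zero. The i.i.d.\ sample is the Poisson sample conditioned to have $n$ points. So its restriction to the slab has, with respect to that of the Poisson sample, the density
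\[
L_n=\frac{P[\mathrm{Po}(n(1-q))=n-k]}{P[\mathrm{Po}(n)=n]},
\]
where $k$ is the number of points in the slab. By Stirling's formula, $\max_jP[\mathrm{Po}(s)=j]\sim(2\pi s)^{-1/2}$ as $s\to\infty$. Hence $\sup L_n\le1+o(1)$. Since $\E L_n=1$, it follows that $\|L_n-1\|_2\to0$.

Under the Poisson law, $Z$ has bounded fourth moment, by the proof of Theorem \ref{CLT}. By Cauchy--Schwarz, inserting the factor $L_n$ does not change the limits of $\E Z$, $\E Z^2$ and $\E e^{itZ}$. So $S$ has the same expectation, variance and Gaussian limits for both samples.

Finally, for the i.i.d.\ sample $P[G^c]\le2n^{-8}$. The statistic of interest equals $S$ on $G$ and always differs from it by at most $Cn$. The difference thus tends to zero in $L^2$, and the Cram\'er--Wold device completes the proof.
\end{proof}

\end{document}
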